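\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

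\title[Steplike Finite-Gap Background and Finite First Moment]
{Scattering Theory for Jacobi Operators with Steplike Finite-Gap Background
and Finite First Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scattering data of Jacobi operators with two arbitrary
finite-gap backgrounds and a perturbation with finite moment of order $q$, for
every real $q\ge1$. This includes the open case $q=1$. For $1\le q<2$ the
classical linear conditions on the Gel'fand-Levitan-Marchenko kernel are shown
to be neither necessary nor sufficient. We replace them by a weaker linear
condition and one nonlinear condition per spectral gap. The linear condition
alone describes the operators whose distance to the isospectral tori has a
finite moment. We also prove that the reflection coefficients are continuous
at the band edges.
\end{abstract}

\maketitle

\section{Introduction}

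This paper describes the range of the scattering map for Jacobi operators
\be
Hf(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n),\qquad a(n)>0,\ b(n)\in\R,
\ee
whose coefficients approach those of two quasi-periodic finite-gap operators
$H^\pm$ as $n\to\pm\infty$. The spectra $\Sigma^\pm$ of $H^\pm$ have
$g_\pm\ge0$ gaps and may lie in any position relative to each other. We write
$H\in\cB_q$ if
\be\label{Bq}
\sum_{n=0}^{\pm\infty}|n|^q\big(|a(n)-a^\pm(n)|+|b(n)-b^\pm(n)|\big)<\infty .
\ee

For Schr\"odinger operators with decaying potential the case of a finite first
moment was settled by Marchenko \cite{mar}. Its discrete counterpart is due to
Guseinov \cite{gu} (see also \cite{tjac}). The answer consists of algebraic
relations, a condition at the spectral edges, and a decay condition on the
kernels $F_\pm$ of the Gel'fand-Levitan-Marchenko equations. On a finite-gap
background the natural form of the last one is
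\be\label{classical}
\begin{split}
\sum_{n=0}^{\pm\infty}|n|^q\Big(&|F_\pm(n,n)-F_\pm(n+1,n+1)|\\
&+|a^\pm(n)F_\pm(n,n+1)-a^\pm(n-1)F_\pm(n-1,n)|\Big)<\infty .
\end{split}
\ee
Characterizations of $\cB_1$ based on (\ref{classical}) were stated by Egorova,
Michor, and Teschl for $H^+=H^-$ in \cite{emt1}, for isospectral backgrounds in
\cite{emt2}, and for general ones in \cite{emt3}. For periodic backgrounds see
also \cite{kh}. Volberg and Yuditskii \cite{voyu} treat the much larger Szeg\H{o}
class, where no rate of decay is prescribed.

Khanmamedov later found an error in an estimate on which
\cite{emt1,emt2,emt3} rely. The corrected treatment \cite{emt4} is, as far as
we know, the best result to date. It gives necessary and sufficient conditions
for $q=2,3,\dots$, and for $q=1$ when both backgrounds are constant. For $q=1$
and a background with gaps, its necessary conditions only return an operator in
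$\cB_0$. Continuity of the reflection coefficient at the band edges for $q=1$ is
listed there as an open question, even for $H^+=H^-$.

We solve both problems. Theorem~\ref{thmB} characterizes the scattering data of
$\cB_q$ for all real $q\ge1$, and Theorem~\ref{thmdirect} contains the continuity
statement. The defect at $q=1$ is not one of method. If a background has a gap
and $1\le q<2$, then (\ref{classical}) is neither necessary nor sufficient, and
no other linear decay condition can take its place (Theorem~\ref{thmsharp}). In
particular, the main theorem of \cite{emt2} is false as stated. The correct
statement contains $g_++g_-$ nonlinear conditions, which reduce to
(\ref{classical}) for $q\ge2$. For $q<1$ the scattering data no longer determine
the operator (Remark~\ref{remq}).

The nonlinearity appears because $\cB_q$ does not allow a slow drift along the
isospectral tori $\Iso(\Sigma^\pm)$. In the spirit of Damanik, Killip, and Simon
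\cite{dks}, put
\[
\dist_n(H,\Iso(\Sigma))=\min_{\ti H\in\Iso(\Sigma)}\sum_{j\in\Z}2^{-|j-n|}
\big(|a(j)-\ti a(j)|+|b(j)-\ti b(j)|\big).
\]
We write $H\in\cT_q$ if $a(n)-a^\pm(n)\to0$ and $b(n)-b^\pm(n)\to0$ as
$n\to\pm\infty$, and
\be\label{Tq}
\sum_{n=0}^{\pm\infty}|n|^q\dist_n(H,\Iso(\Sigma^\pm))<\infty .
\ee
Then $\cB_q\subseteq\cT_q\subseteq\cB_{q-1}$ for $q\ge 1$, and the class $\cT_q$ has
a linear characterization for every $q\ge1$ (Theorem~\ref{thmT}).

Section~\ref{secQP} collects what we need about the backgrounds. In
Section~\ref{secGLM} we write the kernel as a sum of modulated Hankel matrices,
one for each band edge, and show that the Gel'fand-Levitan-Marchenko equation
decouples accordingly. This is the main new step. Section~\ref{secSD} derives the
necessary conditions. Section~\ref{secINV} proves their sufficiency, matching the
two half-lines by Marchenko's Liouville argument in a form close to
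\cite{emt2,emt3}. The counterexamples are in Section~\ref{secOPT}.

\section{Quasi-periodic finite-gap operators}
\label{secQP}

In this section and the next we work near $+\infty$ with a single background. Let
\[
\Sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}],\qquad
Q(z)=\prod_{j=0}^{2g+1}(z-E_j),\qquad E_0<\dots<E_{2g+1},
\]
and let $Q^{1/2}(z)\sim-z^{g+1}$ be holomorphic off $\Sigma$. The letters $E,E'$
denote band edges. The set $\Iso(\Sigma)$ consists of the reflectionless Jacobi
operators with spectrum $\Sigma$. We fix $H_0\in\Iso(\Sigma)$, with coefficients
$a_0,b_0$, and $q\ge1$. In these two sections constants depend only on $H_0$ and
$q$. Values on the real axis are limits from above. The Wronskian
$W_n(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$ is formed with the coefficient of the
operator at hand.

We identify a symmetric tridiagonal matrix $y$ with the sequence
$y(2n)=y(n,n)$, $y(2n+1)=y(n,n+1)$. For a symmetric matrix $F$ set
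\be\label{nabla}
\begin{split}
\nabla F(2n)&=a_0(n-1)F(n-1,n)-a_0(n)F(n,n+1),\\
\nabla F(2n+1)&=\tfrac12a_0(n)\big(F(n,n)-F(n+1,n+1)\big).
\end{split}
\ee
Let $F^\uparrow$ be the upper triangular matrix with
$F=F^\uparrow+(F^\uparrow)^T$. If $F$ commutes with $H_0$, then
$\nabla F=[H_0,F^\uparrow]$.

We use three groups of known facts, for which see
\cite[Chapters~8, 9, 13]{tjac} and \cite[Section~3]{emt1}.

(A) Let $\Phi(z,n,m)=\Phi(z,m,n)$ be, for $n\ge m$, the solution of $H_0u=zu$ with
$\Phi(z,m,m)=0$ and $a_0(m)\Phi(z,m+1,m)=1$. It is a polynomial of degree
$|n-m|-1$. The Green function of $H_0$ is
\be\label{green}
G_0(z,n,m)=\frac{A(z,n,m)}{Q^{1/2}(z)}+\frac12\Phi(z,n,m),
\ee
where $A$ is a polynomial in $z$, is symmetric in $n,m$, and solves $H_0u=zu$ in
each of these variables. We have $A(z,n,n)=\prod_{j=1}^g(z-\mu_j(n))$ with
$\mu_j(n)\in[E_{2j-1},E_{2j}]$. The polynomial $2a_0(n)A(z,n,n+1)$ is monic of
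degree $g+1$, and
\be\label{detA}
4a_0(n)^2\big(A(z,n,n+1)^2-A(z,n,n)A(z,n+1,n+1)\big)=Q(z).
\ee

(B) The Dirichlet divisor, formed by the points
$(\mu_j(0),2a_0(0)A(\mu_j(0),0,1))$, is mapped diffeomorphically by Abel's map to
a parameter $\alpha\in\R^g/\Z^g$. This gives a bijection $\alpha\mapsto H^\alpha$
onto $\Iso(\Sigma)$. The coefficients of $H^\alpha$ at $n$ are fixed real analytic
functions of $\alpha+n\beta$, for some $\beta\in\R^g$. The vector fields
$\nabla(H_0^j)$, $1\le j\le g$, of the first $g$ Toda flows form a basis of the
tangent space to $\Iso(\Sigma)$ at $H_0$.

(C) Take the branch of the Baker-Akhiezer function which decays at $+\infty$. For
each of its poles $\mu_j(0)$ multiply it by $1-J(z)/J(\mu_j(0))$, where $J$ is the
inverse Joukowski map of a band closest to $\mu_j(0)$, with $J(\infty)=0$. The
resulting solution $\psi_0(z,n)$ is holomorphic off $\Sigma$ and satisfies
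$\psi_0(\ol z,n)=\ol{\psi_0(z,n)}$, and $z^n\psi_0(z,n)$ has a positive limit at
$\infty$. By the theta function representation, near every point of the closed
upper sheet (including $\infty$),
\be\label{floquet}
\psi_0(\cdot,n)=w^n\,\Theta(\cdot,n),\qquad
c\le|\Theta(\cdot,n)|+|\Theta(\cdot,n+1)|\le C,\quad n\in\Z,
\ee
with $w$ and $\Theta(\cdot,n)$ holomorphic in the local parameter. The
quasi-momentum map $w$ has a simple zero at $\infty$. It satisfies $|w|<1$ off
$\Sigma$, and $|w|=1$, $dw\ne0$ on $\Sigma$. Define $\Omega$ on $\R$ by
$W(\ol{\psi_0},\psi_0)=-\I\Omega$. Then $\Omega$ is positive in the interior of
$\Sigma$, comparable there to $|\lam-E|^{1/2}$ near an edge $E$, and zero
elsewhere. Finally,
\be\label{complete}
\int_\Sigma\re\big(\ol{\psi_0(\lam,n)}\psi_0(\lam,m)\big)
\frac{d\lam}{\pi\Omega(\lam)}=\delta(n,m).
\ee

Formula (\ref{riemann}) below already appears in the proof of
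\cite[Lemma~5.1]{emt1}.

\begin{lemma}\label{lemedge}
There are real multiples $u_E$ of $\psi_0(E,\cdot)$ such that
\be\label{orth}
\Big|\sum_{l=n}^m\big(u_E(l)u_{E'}(l)-\delta_{EE'}\big)\Big|\le C,\qquad n\le m .
\ee
We have $A(E,n,m)=\Lambda_Eu_E(n)u_E(m)$, where $\Lambda_E\neq0$ is the mean value of
$\prod_j(E-\mu_j(n))$. With $c_E=2\Lambda_E^2/Q'(E)$, the matrix $\Phi(H_0,n,r)$ has the entries
\be\label{riemann}
\Phi(H_0,n,r)(s,m)=
\begin{cases}\sum_Ec_Eu_E(n)u_E(m)u_E(r)u_E(s),&|m-s|\le|r-n|,\\
0,&|m-s|\ge|r-n|.\end{cases}
\ee
\end{lemma}

\begin{proof}
Let $u=\psi_0(E,\cdot)$, which is real and bounded. Green's formula
\be\label{greenf}
W_l(u,\psi_0(z))-W_{l-1}(u,\psi_0(z))=(z-E)u(l)\psi_0(z,l)
\ee
gives (\ref{orth}) for $E\ne E'$. In the local parameter $\zeta=\sqrt{z-E}$,
(\ref{floquet}) gives
\be\label{wedge}
W_l(u,\psi_0(z))=\big(w(\zeta)/w(0)\big)^l\omega_l(\zeta),\qquad\omega_l(0)=0,
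\ee
with uniformly bounded holomorphic functions $\omega_l$. Comparing the coefficients
of $\zeta$ in (\ref{greenf}) shows that $\omega_l'(0)$ does not depend on $l$.
Comparing those of $\zeta^2$ then shows that $\sum_{l=n+1}^mu(l)^2$ is a constant
multiple of $m-n$ up to $O(1)$. The constant is positive by (\ref{floquet}), so we
can normalize $u$ as required.

For $n\ge m$, $G_0(z,n,m)$ is a multiple of $\psi_0(z,n)$. Multiply (\ref{green}) by
$Q^{1/2}$ and let $z\to E$. This gives $A(E,n,m)=\Lambda_Eu_E(n)u_E(m)$. If
$\Lambda_E$ vanished, $Q$ would have a double zero by (\ref{detA}).

The second line of (\ref{riemann}) follows from the degree of $\Phi$. For the first,
integrate over a large circle:
\[
\Phi(H_0,n,r)(s,m)=\frac{-1}{2\pi\I}\oint\Phi(z,n,r)\frac{A(z,s,m)}{Q^{1/2}(z)}dz .
\]
Here $\Phi(z,n,r)=-2A(z,n,r)Q^{-1/2}+O(z^{-|r-n|-1})$ and
$A(z,s,m)Q^{-1/2}=O(z^{|m-s|-1})$. For $|m-s|\le|r-n|$ the error term does not
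contribute, and we obtain $2\sum_EA(E,n,r)A(E,s,m)/Q'(E)$.
\end{proof}

We will also need the Lax operator
\[
(Px)(n)=2a_0(n)\big((A(H_0,n,n)x)(n+1)-(A(H_0,n,n+1)x)(n)\big).
\]
It is a real difference operator which involves $x(n-g-1),\dots,x(n+g+1)$. Its
coefficients are bounded, and the two extreme ones are, up to sign, products of
$g+1$ values of $a_0$. From
$G_0(z,n,n)\psi_0(z,n+1)=G_0(z,n,n+1)\psi_0(z,n)$ and (\ref{green}) we get
\be\label{lax}
P\psi_0(z)=Q^{1/2}(z)\psi_0(z).
\ee
Hence the $2g+2$ sequences $u_E$ form a basis of $\ker P$.

Next we describe the complexified tangent space $\cX$ to $\Iso(\Sigma)$ at $H_0$.
Since $\nabla\Phi=0$, we have
\[
\nabla A(z)=-Q^{1/2}(z)\sum_{j\ge1}z^{-j-1}\nabla(H_0^j)=:\sum_{j=0}^{g-1}z^jY_j ,
\]
and by (B) the sequences $Y_j$ form a basis of $\cX$. Therefore $\cX$ is spanned by
\be\label{XE}
X_E:=\nabla(u_Eu_E^T)=\Lambda_E^{-1}\sum_{j=0}^{g-1}E^jY_j .
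\ee
Finitely many coefficients near $n=0$ determine the first terms of $G_0(z,0,0)$ and
$G_0(z,0,1)$ at $\infty$. Through $A(z,0,0)$ and $A(z,0,1)$ they thus determine
$\alpha$ in a smooth way. So there is an $L$ such that any $L$ consecutive terms of
the sequence $H^\alpha$ embed the torus. Shifts act by translations, hence this
embedding is bi-Lipschitz uniformly in the position. In particular,
\be\label{window}
c|t|\le\max_{k\le l<k+L}\Big|\sum_jt_jY_j(l)\Big|\le C|t|,\qquad t\in\C^g,\ k\in\Z .
\ee

We write $v\in\ell^1_q$ if $\sum_{k\ge0}(1+k)^q|v(k)|<\infty$. If $0\le v\in\ell^1_q$ and
$\sig(k)=\sum_{j\ge k}v(j)$, then $\sig$ is summable at $+\infty$ and $k^q\sig(k)$ is
bounded there. Hence
\be\label{sigsq}
\sig^2\in\ell^1_q .
\ee
Let $\cV_q$ be the space of sequences $(y(k))_{k\ge1}$ which tend to zero and satisfy
\[
\|y\|_{(q)}=\sum_{k\ge1}k^qd_k(y)<\infty,\qquad
d_k(y)=\min_{X\in\cX}\max_{k\le l\le k+L}|y(l)-X(l)| .
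\]
Sequences are restricted, or extended by zero, as needed. Let $X^{(k)}$ be a
minimizer for $d_k$ and put $Z_k=X^{(k)}-X^{(k+1)}$. By (\ref{window}) we have
$X^{(k)}\to0$ and
\be\label{decomp}
y=y_0+\sum_{j\ge1}Z_j\chi_{[1,j]},\qquad |y_0(k)|\le d_k,\quad
\|Z_j\|_\infty\le C(d_j+d_{j+1}).
\ee
It follows that
\be\label{pointwise}
|y(k)|\le C\sum_{j\ge k}d_j\le Ck^{-q}\|y\|_{(q)} .
\ee
So $\cV_q$ is a Banach space with $\ell^1_q\subseteq\cV_q\subseteq\ell^1_{q-1}$.

\begin{lemma}\label{lemtorus}
Let $H$ be a bounded Jacobi operator such that $V=H-H_0$ satisfies $V(k)\to0$ as
$k\to+\infty$. Then $V\in\cV_q$ if and only if $\dist_n(H,\Iso(\Sigma))\in\ell^1_q$.
\end{lemma}

\begin{proof}
Suppose $\dist_n\in\ell^1_q$, with minimizers $H^{\alpha_n}$. By the embedding
property, $|\alpha_{n+1}-\alpha_n|\le C(\dist_n+\dist_{n+1})$. The limit
$\alpha_\infty$ is the parameter of $H_0$, because $V(k)\to0$. Taylor's formula gives
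$d_{2n}+d_{2n+1}\le C(\dist_n+|\alpha_n-\alpha_\infty|^2)$, which is in $\ell^1_q$ by
(\ref{sigsq}).

Conversely, let $V\in\cV_q$ and choose the $X^{(k)}$ real. Then $H_0+X^{(2n)}$ is
uniformly within $C\|X^{(2n)}\|_\infty^2$ of a point of the torus. For $l\ge1$, the
difference $|V(l)-X^{(2n)}(l)|$ is at most $C\sum d_j$, summed over the $j$ between
$l$ and $2n$. Hence
\[
\dist_n\le C\Big(\sum_{j\ge1}2^{-|j/2-n|}d_j+2^{-n}+\Big(\sum_{j\ge2n}d_j\Big)^2\Big)
\in\ell^1_q .\qedhere
\]
\end{proof}

\section{The Gel'fand-Levitan-Marchenko equation}
\label{secGLM}

By a \emph{kernel} we mean a symmetric matrix $(F(n,m))_{n,m\in\Z}$, possibly
complex, such that $H_0F=FH_0$ and $F(n,n+j)\to0$ as $n\to+\infty$ for every $j$.
Put $U_E(2n)=u_E(n)^2$ and $U_E(2n+1)=2u_E(n)u_E(n+1)$.

\begin{lemma}\label{lemlin}
If $y$ is summable at $+\infty$, there is exactly one kernel $F$ with $\nabla F=y$,
namely
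\be\label{Fy}
F_y(n,m)=\sum_Ec_Eu_E(n)u_E(m)\sum_{k>n+m}U_E(k)y(k).
\ee
\end{lemma}

\begin{proof}
If $\nabla F=0$, then $F(n,n)$ and $a_0(n)F(n,n+1)$ are constant and hence zero. If
the diagonals $0,\dots,j-1$ vanish, then $H_0F=FH_0$ shows that
$a_0(n)\cdots a_0(n+j-1)F(n,n+j)$ is constant and hence zero. This proves uniqueness.

For existence we may assume, by continuity, that $y$ has finite support. Variation
of constants shows that
\[
M(n,m)=\sum_{r>n}\ \sum_{|s-r|\le1}y(r,s)\,\Phi(H_0,n,r)(s,m)
\]
solves $[H_0,M]=y$. By (\ref{riemann}), $M$ is upper triangular. Thus $F=M+M^T$
commutes with $H_0$ and $\nabla F=y$.

For $m>n$ only terms with $r+s>n+m$ contribute. All of them have $r>n$ and
$|m-s|\le r-n$, which gives (\ref{Fy}). For $m=n$ only the terms with $s=r-1$
contribute, and they are doubled in $F$. This again gives (\ref{Fy}), where the terms
with even $k$ vanish because both lines of (\ref{riemann}) apply to them.
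\end{proof}

\begin{lemma}\label{lemhankel}
For a kernel $F$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\nabla F\in\cV_q$.
\item[(b)] There are sequences $f_E(k)\to0$ ($k\to+\infty$) with
$v(k):=\max_E|f_E(k)-f_E(k+1)|\in\ell^1_q$ such that
\be\label{hankel}
F(n,m)=\sum_Ef_E(n+m)u_E(n)u_E(m).
\ee
\item[(c)] The sequence $k\mapsto\max_{0\le n\le k}|PF(n,k-n)|$ is in $\ell^1_q$.
\end{enumerate}
In (b) one can arrange $\sum_{k\ge0}(1+k)^qv(k)\le C\|\nabla F\|_{(q)}$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). For $n+m<0$ use (\ref{Fy}). For $n+m\ge0$ insert the
decomposition (\ref{decomp}) of $\nabla F$, which converges in $\ell^1$, into
(\ref{Fy}). The contribution of $y_0$ has the required form. So it suffices to show
that for $y=X_E\chi_{(-\infty,j]}$, $j\ge1$,
\be\label{step}
F_y(n,m)=\chi_{(-\infty,j]}(n+m)\sum_{E'}\beta_{E'}(j)u_{E'}(n)u_{E'}(m),\qquad
|\beta_{E'}(j)|\le C .
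\ee
Clearly $F_y(n,m)=0$ for $n+m>j$. Let $z\in\R\setminus\Sigma$ be close to $E$, and put
$\psi=\psi_0(z)$ and $y^z=\nabla(\psi\psi^T)$. By Lemma~\ref{lemlin},
$F_{y^z}=\psi\psi^T$. For $n+m\le j$ the kernel belonging to
$y^z\chi_{(-\infty,j]}$ therefore equals
\[
\psi(n)\psi(m)-\sum_{E'}c_{E'}s_{E'}(j)u_{E'}(n)u_{E'}(m),\qquad
s_{E'}(j)=\sum_{k>j}U_{E'}(k)y^z(k).
\]
We claim that
\[
s_{E'}(2n+1)=\frac{W_n(u_{E'},\psi)^2}{z-E'}+a_0(n)u_{E'}(n)u_{E'}(n+1)\psi(n+1)^2 .
\]
Indeed, both sides tend to zero as $n\to\infty$, and by (\ref{greenf}) they have the
same increments. Hence $s_{E'}(j)$ is bounded uniformly in $j\ge1$ as $z\to E$. For
$E'=E$ this uses (\ref{wedge}). Letting $z\to E$ along a subsequence gives
(\ref{step}).

(b)$\Rightarrow$(c). Since $Pu_E=0$, we have
$|PF(n,m)|\le C\sum_{|j-n-m|\le g+1}v(j)$.

(c)$\Rightarrow$(a). Let $I=[n-L-2g-3,n+L+2g+3]$ and $\eps_n=\max_{I\times I}|PF|$, so
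that $\eps_n\in\ell^1_q$. Choose $\ti F=\sum\beta_{EE'}u_Eu_{E'}^T$ equal to $F$ on
$[n-g,n+g+1]^2$. Solving the recursion given by $P$, first in one variable and then in
the other, yields $F-\ti F=O(\eps_n)$ on $I\times I$. Consequently
\[
[H_0,\ti F]=\sum(E-E')\beta_{EE'}u_Eu_{E'}^T=O(\eps_n)
\]
at the inner points of $I\times I$. Let
\be\label{lagrange}
\ell_E(z)=\frac{Q(z)}{Q'(E)(z-E)},\qquad\text{so that}\quad
\ell_E(H_0)u_{E'}=\delta_{EE'}u_E .
\ee
Apply $\ell_E(H_0)$ from the left and $\ell_{E'}(H_0)$ from the right. By the lower
bound in (\ref{floquet}), $\beta_{EE'}=O(\eps_n)$ for $E\ne E'$. Thus
$\nabla F=\sum\beta_{EE}X_E+O(\eps_n)$ on $[2n,2n+L+1]$, and so
$d_{2n}+d_{2n+1}\le C\eps_n$.
\end{proof}

We use the Gel'fand-Levitan-Marchenko equation in the form
\be\label{glm}
\kappa_n(m)+F(n,m)+\sum_{l>n}\kappa_n(l)F(l,m)=0,\qquad m\ge n .
\ee
The equation with $m=n$ only serves to define $\kappa_n(n)$. Let $K$ be the upper
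triangular matrix with $K(n,n)=(1-\kappa_n(n))^{-1/2}$ and $K(n,m)=K(n,n)\kappa_n(m)$
for $m>n$. Write $K_n=K(n,\cdot)$ and set
\be\label{ab}
\begin{split}
a(n)&=a_0(n)\frac{K(n+1,n+1)}{K(n,n)},\\
b(n)&=b_0(n)+a_0(n)\kappa_n(n+1)-a_0(n-1)\kappa_{n-1}(n).
\end{split}
\ee
The next lemma is the usual algebraic part of Marchenko's method.

\begin{lemma}\label{lemalg}
Let $F$ be a real kernel with $\nabla F\in\cV_1$. Suppose that the form
$B(x,x')=\sum_{l,m}(\delta(l,m)+F(l,m))x(l)x'(m)$ satisfies $B(x,x)>0$ for all real
$0\ne x\in\ell^1([N,\infty))$. Then (\ref{glm}) has a unique summable solution for each
$n\ge N$, and $\kappa_n(n)<1$. The rows $K_n$ are $B$-orthonormal, and
\be\label{intertwine}
H_0K_n=a(n)K_{n+1}+b(n)K_n+a(n-1)K_{n-1},\qquad n>N .
\ee
\end{lemma}

\begin{proof}
By (\ref{hankel}), $|F(l,m)|\le C\sig(l+m)$, where $\sig(k)=\sum_{j\ge k}v(j)$. So $F$ is
compact on $\ell^1((n,\infty))$, and the Fredholm alternative gives unique
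solvability. Put $x=\delta_n+\kappa_n\chi_{(n,\infty)}$. Equation (\ref{glm}) says that
$B(x,\delta_m)=0$ for $m>n$ and $B(x,x)=1-\kappa_n(n)$. This gives $\kappa_n(n)<1$ and
orthonormality.

The matrix $H_0$ is $B$-symmetric. Hence $H_0K_n$, which is supported in
$[n-1,\infty)$, is orthogonal to $\delta_m$ for $m\ge n+2$. Subtract a combination of
$K_{n-1},K_n,K_{n+1}$ such that the difference is supported in $[n+2,\infty)$. The
difference is orthogonal to itself and thus zero. The coefficients of this
recursion are symmetric, and comparing the entries $n-1$ and $n$ gives (\ref{ab}).
\end{proof}

Now we show that (\ref{glm}) decouples into $2g+2$ scalar equations.

\begin{lemma}\label{lemdec}
Let $F$ be a kernel. Let $f_E(k)\to0$ and $0\le v\in\ell^1_q$ satisfy
\be\label{approx}
|f_E(k)-f_E(k+1)|\le v(k),\qquad
\Big|F(n,m)-\sum_Ef_E(n+m)u_E(n)u_E(m)\Big|\le v(n+m)
\ee
for $k,n,m\ge0$, and put $\sig(k)=\sum_{j\ge k}v(j)$. There is an $\eps_0>0$, depending
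only on $H_0$, such that the following holds if $N\ge0$ and
$\sum_{k\ge2N}\sig(k)\le\eps_0$. For $n\ge N$, equation (\ref{glm}) has a unique
summable solution, $|\kappa_n(m)|\le C\sig(n+m)$, and the series
\be\label{theta}
\theta_E(n)=f_E(2n)-\sum_{l>n}f_E(n+l)^2+\sum_{l,m>n}f_E(n+l)f_E(l+m)f_E(m+n)-\cdots
\ee
converges. Let $e(n)=v(2n)+\dots+v(2n+4)+\sig(2n)^2$, which is in $\ell^1_q$. Then
$V=H-H_0$, defined by (\ref{ab}), satisfies
\be\label{decoupled}
\begin{gathered}
V(k)=\sum_E\theta_E(n)X_E(k)+O(e(n)),\qquad k=2n+1,\ 2n+2,\\
\theta_E(n+1)-\theta_E(n)=O(e(n)).
\end{gathered}
\ee
In particular, $V\chi_{(2N,\infty)}\in\cV_q$.
\end{lemma}

\begin{proof}
Consider an equation $x(m)+\sum_{l>n}x(l)D(l,m)=r(m)$, $m\ge n$, where $D(l,m)$ is
$F(l,m)$ or $f_E(l+m)$. Since $|D(l,m)|\le C\sig(l+m)$, the operator $D$ has norm at
most $1/2$ on $\ell^1$ if $\eps_0$ is small. Hence $\|x\|_1\le2\|r\|_1$ and
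\[
|x(m)|\le|r(m)|+C\sig(n+m)\|r\|_1 .
\]
Put $e(n,m)=v(n+m)+v(n+m+1)+\sig(2n)\sig(n+m)$, so that
$\sum_{m\ge n}e(n,m)\le C\sig(2n)$. We obtain
\be\label{principle}
\begin{split}
r(m)=O(\sig(n+m))\ &\Longrightarrow\ x(m)=O(\sig(n+m)),\\
r(m)=O(e(n,m))\ &\Longrightarrow\ x(m)=O(e(n,m)).
\end{split}
\ee
This proves the claims on $\kappa_n$.

Let $\kappa^E_n$ solve (\ref{glm}) with $f_E(n+m)$ in place of $F(n,m)$. Then
$\kappa_n^E(m)=O(\sig(n+m))$, and (\ref{theta}) is the Neumann series of
$-\kappa^E_n(n)$. Subtracting the equations for $m$ and $m+1$ gives
\be\label{var}
\kappa^E_n(m+1)-\kappa^E_n(m)=O(e(n,m)).
\ee
The sequence $x(m)=\kappa^E_{n+1}(m+1)-\kappa^E_n(m)$ solves the scalar equation with
\[
r(m)=f_E(n+m)-f_E(n+m+2)+\sum_{l>n}\kappa^E_{n+1}(l+1)\big(f_E(l+m)-f_E(l+m+2)\big),
\]
which is $O(e(n,m))$. At $m=n$, (\ref{principle}) gives the second line of
(\ref{decoupled}).

Now insert $\ti\kappa(m)=\sum_Eu_E(n)u_E(m)\kappa^E_n(m)$ into the left-hand side of
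(\ref{glm}). The remainder in (\ref{approx}) contributes $O(e(n,m))$. What is left is
\[
\sum_{E,E'}u_E(n)u_{E'}(m)\sum_{l>n}\big(u_E(l)u_{E'}(l)-\delta_{EE'}\big)
\kappa^E_n(l)f_{E'}(l+m).
\]
By (\ref{var}), the total variation of $l\mapsto\kappa^E_n(l)f_{E'}(l+m)$ is
$O(\sig(2n)\sig(n+m))$. Summation by parts and (\ref{orth}) show that this expression
is $O(e(n,m))$ as well. Hence $\kappa_n(m)=\ti\kappa(m)+O(e(n,m))$ by
(\ref{principle}). Together with the estimates on $\kappa^E_n$ this yields
\[
\kappa_j(m)=-\sum_E\theta_E(n)u_E(j)u_E(m)+O(e(n)),\qquad j=n,n+1,\quad m=j,j+1 .
\]
By (\ref{ab}),
$V(2n+1)=\frac12a_0(n)(\kappa_{n+1}(n+1)-\kappa_n(n))+O(\sig(2n)^2)$, while $V(2n+2)$ is
linear in $\kappa$. Comparison with (\ref{nabla}) gives the first line of
(\ref{decoupled}). The two lines together give
\be\label{dV}
d_k(V)\le C\big(e(n)+\dots+e(n+L)\big),\qquad k=2n+1,\ 2n+2,
\ee
and the last claim follows.
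\end{proof}

If $y\in\cV_q$ is small, Lemmas~\ref{lemhankel} and \ref{lemdec} apply to $F_y$ with
$N=0$. We denote the resulting sequence $(V(k))_{k\ge1}$ by $\Gamma(y)$. Call a map
between sequence spaces \emph{triangular} if the $k$-th term of the image depends only
on the terms with index $\ge k$.

\begin{theorem}\label{thmlocal}
The map $\Gamma$ is biholomorphic between two neighborhoods of $0$ in $\cV_q$, with
$\Gamma(0)=0$ and $\Gamma'(0)=1$. Both $\Gamma$ and $\Gamma^{-1}$ are triangular and
preserve real sequences.
\end{theorem}

\begin{proof}
By (\ref{dV}) and Lemma~\ref{lemhankel}, $\|\Gamma(y)\|_{(q)}\le C\|y\|_{(q)}$ on a small
complex ball. Each coordinate of $\Gamma(y)$ is holomorphic in $y$, by the Neumann
series. Finite linear combinations of coordinates are norming for $\cV_q$, so $\Gamma$
is holomorphic. To first order $\kappa_n(m)=-F_y(n,m)$, and hence
$\Gamma'(0)y=\nabla F_y=y$. Now apply the inverse function theorem.

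The map $\Gamma$ preserves real sequences. The term $V(k)$ involves $F_y(l,m)$ only for
$l+m\ge k-1$, so $\Gamma$ is triangular by (\ref{Fy}). Both properties pass to
$\Gamma^{-1}(V)$, which is the limit of the iteration $y\mapsto y-\Gamma(y)+V$ started
at $0$.
\end{proof}

\section{Scattering data}
\label{secSD}

We return to two backgrounds. The objects of Sections~\ref{secQP} and \ref{secGLM} get
an index $+$ if they belong to $H^+$. Those with index $-$ are obtained from $H^-$ by
the reflection $n\mapsto-n$, so that $\psi_0^-$ decays at $-\infty$. Statements which
concern one side only are proved for the right side.

\begin{theorem}\label{thmjost}
Let $H\in\cT_q$, $q\ge1$. For every $z$ there is exactly one solution $\psi_\pm(z)$ of
$H\psi=z\psi$ with $\psi_\pm(z,n)-\psi_0^\pm(z,n)=o(|w_\pm(z)|^{|n|})$ as
$n\to\pm\infty$. It is nontrivial, holomorphic off $\Sigma^\pm$ with
$\psi_\pm(\ol z)=\ol{\psi_\pm(z)}$, and continuous in the closed upper half plane. The
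function $z^{\pm n}\psi_\pm(z,n)$ has a positive limit at $\infty$, and
\be\label{wpm}
W(\ol{\psi_\pm(\lam)},\psi_\pm(\lam))=\mp\I\Omega_\pm(\lam),\qquad\lam\in\R .
\ee
Moreover, for $E\in\partial\Sigma^\pm$ and $n\in\Z$ the following limit exists:
\be\label{edgelim}
\lim_{z\to E,\ \im z\ge0}\frac{W_n(\psi_\pm(E),\psi_\pm(z))}{\sqrt{z-E}} .
\ee
\end{theorem}

\begin{proof}
By Lemma~\ref{lemtorus}, $V=H-H^+\in\cV_q$. By (\ref{pointwise}),
$\|V\chi_{(2N,\infty)}\|_{(q)}\to0$ as $N\to\infty$. Fix a large $N$ and let
\be\label{Ftilde}
\ti F=F_y,\qquad y=\Gamma^{-1}\big(V\chi_{(2N,\infty)}\big)\in\cV_q .
\ee
Since $y$ is small, the form $B$ of $\ti F$ is positive on $\ell^1([0,\infty))$ by
Schur's test. By (\ref{intertwine}),
\be\label{jost}
\psi_+(z,n)=\sum_{m\ge n}K(n,m)\psi_0^+(z,m),\qquad n\ge N,
\ee
extends to a solution of $H\psi=z\psi$ on $\Z$. We have $\|K_n-\delta_n\|_1\to0$ by
Lemma~\ref{lemdec}. Together with (C) this gives all properties up to (\ref{wpm}). A
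solution which is $o(|w|^n)$ has zero Wronskian with $\psi_+$. It is thus a multiple of
$\psi_+$ and vanishes by (\ref{floquet}). This proves uniqueness.

For (\ref{edgelim}) we adapt a device which, for zero background, goes back to
\cite{gu2}. By Green's formula it suffices to take $n=N$. Put
\[
x=a(N)\big(\psi_+(E,N)K_{N+1}-\psi_+(E,N+1)K_N\big),\qquad
s(j)=\sum_{m\ge j}x(m)u_E(m).
\]
Then $W_N(\psi_+(E),\psi_+(z))=\sum_mx(m)\psi_0^+(z,m)$, and $z=E$ shows that $s(N)=0$.
For $m\ge N+2$ we have $x(m)=-\sum_lx(l)\ti F(l,m)$. Insert (\ref{hankel}), multiply
by $u_E(m)$, and sum over $m\ge j\ge N+2$. Using (\ref{orth}), and then summing by parts
with $s(N)=0$, we find
\begin{align*}
s(j)&=-\sum_{l\ge N}x(l)u_E(l)\sum_{m\ge j}f_E(l+m)+O(\sig(N+j))\\
&=\sum_{l>N}s(l)f_E(l+j-1)+O(\sig(N+j)).
\end{align*}
The Hankel operator on the right is a strict contraction on both $\ell^\infty$ and
$\ell^1$ over $(N,\infty)$. Since $s$ is bounded, it follows that $s\in\ell^1$.

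With $\zeta=\sqrt{z-E}$ and $t=w(\zeta)/w(0)$, formula (\ref{floquet}) reads
\[
\psi_0^+(z,m)=t^m\psi_0^+(E,m)+\zeta\,w(\zeta)^m\,\ti\Theta(\zeta,m),
\]
where $\ti\Theta$ is holomorphic and uniformly bounded. Moreover,
\[
\sum_mx(m)u_E(m)t^m=(t-1)\sum_{m>N}s(m)t^{m-1}.
\]
Since $|t|\le1$ and $x,s\in\ell^1$, the limit (\ref{edgelim}) exists by dominated
convergence.
\end{proof}

Set $W(z)=W(\psi_-(z),\psi_+(z))$. The transmission and reflection coefficients are
defined in the interior of $\Sigma^\pm$ by
\be\label{scatrel}
T_\pm\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm ,
\ee
that is,
\be\label{TR}
T_\pm=\frac{-\I\Omega_\pm}{W},\qquad R_+=-\frac{W(\psi_-,\ol{\psi_+})}{W},\qquad
R_-=-\frac{W(\ol{\psi_-},\psi_+)}{W}.
\ee
Let $\rho_j$ be the eigenvalues of $H$ outside $\Sigma^+\cup\Sigma^-$, and let
$\gam_{\pm,j}=\|\psi_\pm(\rho_j)\|_2^{-2}$. The \emph{scattering data} of $H$ are
\[
S=\{W,\ R_+,\ R_-;\ (\rho_j,\gam_{+,j},\gam_{-,j}),\ 1\le j\le p\}.
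\]
With any set of this form we associate the measures
\[
d\nu_\pm=\chi_{\Sigma^\mp\setminus\Sigma^\pm}\frac{\Omega_\mp\,d\lam}{2\pi|W|^2}
+\sum_{j=1}^p\gam_{\pm,j}\,d\delta_{\rho_j}
\]
and, for a function $h$, the matrices
\be\label{Fh}
\begin{split}
F_\pm[h](n,m)={}&\re\int_{\Sigma^\pm}hR_\pm\,\psi_0^\pm(\lam,n)\psi_0^\pm(\lam,m)
\frac{d\lam}{\pi\Omega_\pm}\\
&+\int h\,\psi_0^\pm(\lam,n)\psi_0^\pm(\lam,m)\,d\nu_\pm .
\end{split}
\ee
The matrices $F_\pm=F_\pm[1]$ are the usual kernels of \cite{emt2,emt3,emt4}. Items
(i)--(iii) of the following list are the familiar conditions from these papers,
written in our normalization and with the edge behavior that \cite{emt4} states for
$q\ge2$. Item (iv) is new.

\begin{hypo}\label{H}
(i) $W$ is holomorphic off $\Sigma^+\cup\Sigma^-$ with $W(\ol z)=\ol{W(z)}$, and
continuous in the closed upper half plane. The quotient $W(z)/z$ has a negative limit
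at $\infty$. The zeros of $W$ off $\Sigma^+\cup\Sigma^-$ are the finitely many real
points $\rho_j$, and they are simple. There are no zeros in the interior of $\Sigma^+$
or of $\Sigma^-$. If $W(E)=0$ at a band edge, then $W(z)=(c+o(1))\sqrt{z-E}$ with
$c\ne0$ as $z\to E$, $\im z\ge0$.

(ii) $R_\pm$ is continuous on $\Sigma^\pm$, and $R_\pm(E)=-1$ if
$E\in\partial\Sigma^\pm$ and $W(E)\ne0$. In the interior of
$\Sigma^\pm\setminus\Sigma^\mp$ we have $R_\pm=-\ol W/W$. In the interior of
$\Sigma^+\cap\Sigma^-$ we have
\[
R_-W=\ol{R_+W},\qquad 1-|R_\pm|^2=\frac{\Omega_+\Omega_-}{|W|^2}.
\]

(iii) $\gam_{\pm,j}>0$ and $\gam_{+,j}\gam_{-,j}W'(\rho_j)^2=1$.

(iv) The matrices $\dot F_\pm=F_\pm[Q_\pm^{1/2}]$ satisfy
\[
\sum_{k\ge0}k^q\max_{0\le n\le k}\big|\dot F_\pm(\pm n,\pm(k-n))\big|<\infty .
\]
\end{hypo}

We note some consequences of (i)--(iii). Near every band edge $E$ of either background,
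\be\label{densities}
\frac{\chi_{\Sigma^\pm}}{\Omega_\pm}+\frac{\Omega_\mp}{|W|^2}=O(|\lam-E|^{-1/2}),
\ee
and $|R_\pm|\le1$. So (\ref{Fh}) makes sense. By (\ref{floquet}), the first integral in
$F_+(n,n+j)$ tends to zero as $n\to\infty$: integrate by parts for smooth densities
supported inside the bands, and approximate in $L^1$. The second one tends to zero by
dominated convergence. Hence $F_+$ is a kernel, and $\dot F_+=PF_+$ by (\ref{lax}). By
Lemma~\ref{lemhankel}, the right half of (iv) therefore says exactly that
$\nabla F_+\in\cV_q$.

For locally bounded functions $\phi_1,\phi_2$ on $\R$ which are real off $\Sigma^\pm$,
introduce the measure
\[
dM_\pm(\phi_1,\phi_2)=\re\big((\ol{\phi_1}+R_\pm\phi_1)\phi_2\big)
\frac{\chi_{\Sigma^\pm}d\lam}{\pi\Omega_\pm}+\phi_1\phi_2\,d\nu_\pm .
\]
Let $x,x'$ be real summable sequences whose supports are bounded below, and put
$\hat x=\sum_mx(m)\psi_0^+(\cdot,m)$. By (\ref{complete}), the form $B_+$ associated with
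$F_+$ is
\be\label{form}
B_+(x,x')=\int dM_+(\hat x,\hat x').
\ee

\begin{theorem}\label{thmdirect}
Let $H\in\cT_q$, $q\ge1$. Then its scattering data satisfy H.\ref{H}. In particular,
$R_\pm$ are continuous at the band edges. Each of the pairs $(R_+,\nu_+)$ and
$(R_-,\nu_-)$ determines $H$ within $\cT_1$.
\end{theorem}

\begin{proof}
The Pl\"ucker identity and (\ref{wpm}) give
$|W|^2-|W(\psi_-,\ol{\psi_+})|^2=\Omega_+\Omega_-$ on $\R$. If $W(\lam)=0$, then
$\psi_\pm$ and $\ol{\psi_\pm}$ are therefore all proportional, and
$\Omega_+(\lam)=\Omega_-(\lam)=0$. Note that $\psi_\pm$ is real outside the interior of
$\Sigma^\pm$. Now (\ref{TR}) gives (ii), except for continuity at the edges where $W$
vanishes.

Let $E$ be such an edge. Choose $n$ with $\psi_\pm(E,n)\ne0$ and put
$\phi_\pm(z)=a(n)\psi_\pm(z,n+1)/\psi_\pm(z,n)$. Then $\phi_+(E)=\phi_-(E)$ is real, and
\[
\phi_\pm(z)=\phi_\pm(E)+(c_\pm+o(1))\sqrt{z-E}.
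\]
This follows from (\ref{edgelim}) if $E\in\partial\Sigma^\pm$, and from holomorphy if
$E\notin\Sigma^\pm$. On $\Sigma^+\cup\Sigma^-$ near $E$, (\ref{wpm}) gives
\[
\im(\phi_--\phi_+)=\frac{\Omega_+}{2|\psi_+(n)|^2}+\frac{\Omega_-}{2|\psi_-(n)|^2}
\ge c|\lam-E|^{1/2}.
\]
Hence $c_+\ne c_-$. The formulas
\[
W=\psi_-(n)\psi_+(n)(\phi_+-\phi_-),\qquad
R_\pm=-\frac{\ol{\psi_\pm(n)}}{\psi_\pm(n)}\,
\frac{\ol{\phi_\pm}-\phi_\mp}{\phi_\pm-\phi_\mp}
\]
now give the behavior of $W$ required in (i) and the continuity of $R_\pm$ at $E$.

The Green function of $H$ is $G(z,n,m)=\psi_-(z,n)\psi_+(z,m)/W(z)$ for $n\le m$. Since
$G(z,n,n)\sim-1/z$, the limit of $W(z)/z$ is negative. The zeros of $W$ off the spectra
are the eigenvalues $\rho_j$. They are simple, and they cannot accumulate at a band
edge. The residue of $G$ at $\rho_j$ equals
$-\gam_{\pm,j}\psi_\pm(\rho_j,n)\psi_\pm(\rho_j,m)$. This gives
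$\psi_\mp(\rho_j)=-\gam_{\pm,j}W'(\rho_j)\psi_\pm(\rho_j)$ and completes (i) and (iii).

By (\ref{scatrel}) and (ii), the functions $\eta_\mp=\psi_\mp/W$ satisfy almost everywhere
\be\label{eta}
\eta_\mp=\frac{\I}{\Omega_\pm}\big(\ol{\psi_\pm}+R_\pm\psi_\pm\big)\ \text{ on }\Sigma^\pm,
\qquad
\im\eta_\mp=\frac{\Omega_\mp}{2|W|^2}\psi_\pm\ \text{ on }\Sigma^\mp\setminus\Sigma^\pm .
\ee
The function $G$ has continuous boundary values away from the $\rho_j$ and the edges,
and it is $O(|z-E|^{-1/2})$ at the edges. So Stieltjes inversion gives
\be\label{spectral}
G(z,n,m)=\int\frac{dM_\pm(\psi_\pm(\cdot,n),\psi_\pm(\cdot,m))}{\lam-z}.
\ee
By (\ref{jost}), (\ref{form}), and (\ref{spectral}), the rows $K_n$, $n\ge N$, are
orthonormal for $B_+$. They are also orthonormal for the form of the kernel $\ti F$
from (\ref{Ftilde}). Thus $K(F_+-\ti F)K^T=0$ on $[N,\infty)^2$. Both kernels are bounded
there, and $K$ is close to the identity on $\ell^\infty([N,\infty))$. Hence
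\be\label{FF}
F_+(n,m)=\ti F(n,m),\qquad n,m\ge N .
\ee
So $\nabla F_+\in\cV_q$, which is (iv).

By (\ref{FF}), the pair $(R_+,\nu_+)$ determines $K_n$ and $\psi_+(\cdot,n)$ for large
$n$. By (\ref{spectral}) it then determines the spectral matrix of $H$ at two
neighboring sites, and hence $H$ \cite[Chapter~2]{tjac}.
\end{proof}

\section{Inverse scattering theory}
\label{secINV}

We now start from a set $S$ which satisfies H.\ref{H} and first treat each side
separately.

\begin{lemma}\label{lemhalf}
The equations (\ref{glm}) with kernel $F_\pm$ are uniquely solvable for all $n\in\Z$,
and (\ref{ab}) defines a bounded Jacobi operator $H_\pm$. Near $\pm\infty$ it satisfies
the conditions defining $\cT_q$. Its Jost solution $\psi_\pm$ is given by (\ref{jost}) for all
$n$, and its Green function $G_\pm$ is given by (\ref{spectral}).
\end{lemma}

\begin{proof}
The measure $dM_+(\hat x,\hat x)$ is nonnegative. The set $\Sigma^-$ contains an
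interval on which either $|R_+|<1$ or $\nu_+$ has positive density. If $B_+(x,x)=0$,
then $\hat x$ vanishes on this interval. Since $\hat x$ is holomorphic in the upper half
plane and continuous up to $\R$, it vanishes identically. Its behavior at $\infty$ then
shows that $x=0$.

Thus Lemma~\ref{lemalg} applies for every $N$. By (\ref{intertwine}) and (\ref{form}),
the entries of $H_+$ are $\int\lam\,dM_+(\psi_+(n),\psi_+(m))$. They are bounded by the
Cauchy--Schwarz inequality. In the same way
$H_+^j(n,m)=\int\lam^jdM_+(\psi_+(n),\psi_+(m))$ for all $j\ge0$, which gives
(\ref{spectral}). The behavior near $+\infty$ follows from Lemmas~\ref{lemhankel},
\ref{lemdec}, and \ref{lemtorus}.
\end{proof}

We come to the two main results.

\begin{theorem}\label{thmT}
Let $q\ge1$. A set $S$ is the set of scattering data of an operator $H\in\cT_q$ if and
only if it satisfies H.\ref{H}. This operator is unique.
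\end{theorem}

\begin{proof}
Necessity and uniqueness are contained in Theorem~\ref{thmdirect}. For sufficiency we
must match the operators $H_+$ and $H_-$ of Lemma~\ref{lemhalf}.

For $z\notin\R$ let $h_\mp(z)$ be the solution of $H_\pm h=zh$ which is square summable
at $\mp\infty$. Normalize it by $W(h_-,\psi_+)=W(z)$ and $W(\psi_-,h_+)=W(z)$,
respectively, and put $\eta_\mp=h_\mp/W$. Then
\be\label{etaG}
G_\pm(z,n,m)=\eta_\mp(z,n)\psi_\pm(z,m),\qquad\pm m\ge\pm n .
\ee
Near any given point we can choose $m$ with $\psi_\pm(z,m)\ne0$. So $\eta_\mp$ inherits
the local behavior of $G_\pm$. We claim that
\[
\Pi(z,n,m)=\frac{\psi_+(z,n)\psi_-(z,m)}{W(z)}-W(z)\eta_-(z,n)\eta_+(z,m)
\]
is entire. Below, $\psi_+$ and $\eta_-$ are evaluated at $n$, and $\psi_-$ and $\eta_+$
at $m$.

\emph{Gaps.} By (\ref{spectral}) and (\ref{etaG}), $\eta_\mp$ is holomorphic off
$\Sigma^+\cup\Sigma^-$ except for at most simple poles at the $\rho_j$, with residues
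$-\gam_{\pm,j}\psi_\pm(\rho_j)$. The residue of $\Pi$ at $\rho_j$ is
$(1/W'-W'\gam_{+,j}\gam_{-,j})\psi_+\psi_-$, which vanishes by (iii).

\emph{Bands.} Away from the edges, the measures in (\ref{spectral}) have locally
bounded densities on the bands. Hence $\eta_\mp(\cdot+\I\eps)$ converges there in
$L^2_{\rm loc}$, and $\Pi(\cdot+\I\eps)$ converges in $L^1_{\rm loc}$. Take imaginary
parts in (\ref{etaG}) and compare with (\ref{spectral}). Inside $\Sigma^\pm$ two
consecutive values of $\psi_\pm$ are linearly independent over $\R$, while outside
$\Sigma^\pm$ they are real. It follows that (\ref{eta}) holds for the present functions
$\eta_\mp$.

On $\Sigma^+\cap\Sigma^-$, condition (ii) gives
$1/W+WR_+R_-/(\Omega_+\Omega_-)=\ol W/(\Omega_+\Omega_-)$. Therefore
\[
\Pi=\frac{2}{\Omega_+\Omega_-}\re\big(\ol W\psi_+\psi_-+WR_+\psi_+\ol{\psi_-}\big)\in\R .
\]
On $\Sigma^+\setminus\Sigma^-$, both $\psi_-$ and
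$W\eta_-=2\Omega_+^{-1}\im(\ol W\psi_+)$ are real. Therefore
\[
\im\Pi=\psi_-\frac{\im(\ol W\psi_+)}{|W|^2}
-\frac{2\im(\ol W\psi_+)}{\Omega_+}\,\frac{\Omega_+\psi_-}{2|W|^2}=0 .
\]
The set $\Sigma^-\setminus\Sigma^+$ is symmetric. Since $\Pi(\ol z)=\ol{\Pi(z)}$,
Morera's theorem shows that $\Pi$ is holomorphic except possibly at the band edges.

\emph{Edges.} Near an edge $E$ we have $|\Pi(z)|\le C|\im z|^{-2}$. The mean value
inequality for $|\Pi|^{1/4}$ on the disc of radius $|z-E|/2$ around $z$ turns this into
$|\Pi(z)|\le C|z-E|^{-2}$. So $E$ is at worst a pole, and it suffices to show that
$\Pi(E+\I\eps)=o(1/\eps)$.

At $z=E+\I\eps$ we have $1/W=O(\eps^{-1/2})$ by (i), and $\eta_\pm=O(\eps^{-1/2})$ by
(\ref{densities}). This settles the case $W(E)=0$. Now let $W(E)\ne0$ and, say,
$E\in\partial\Sigma^+$. Then $\nu_+$ has bounded density near $E$. Moreover,
$\ol{\psi_+}+R_+\psi_+\to0$ at $E$, because $R_+(E)=-1$. So the densities in
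(\ref{spectral}) for $G_+$ are $o(|\lam-E|^{-1/2})$, and $\eta_-=o(\eps^{-1/2})$. This
proves the claim.

\emph{Infinity.} By (\ref{etaG}) with $m=n$ and by (i), $z^{\mp n}h_\mp(z,n)$ has a
positive limit at $\infty$. Hence $\Pi(z,n,n)=O(1/z)$ and $\Pi(z,n+1,n)=O(1)$. By
Liouville's theorem the first function is zero and the second is constant. For
$z\notin\R$ we can thus put
\[
t_n=\frac{h_-(z,n)}{\psi_-(z,n)}=\frac{\psi_+(z,n)}{h_+(z,n)},\qquad\text{and then}\quad
\Pi(z,n+1,n)=\frac{t_{n+1}}{a_-(n)} .
\]
Here $a_\pm,b_\pm$ are the coefficients of $H_\pm$. So $t_n$ does not depend on $z$, and
it is positive by the behavior at $\infty$.

Multiplication by $t_n$ maps the solutions of $H_-u=zu$ onto those of $H_+u=zu$.
Comparing the two recursions gives $b_+=b_-$ and $a_+(n)t_{n+1}=a_-(n)t_n$. The
equality of the Wronskians gives $a_+(n)t_nt_{n+1}=a_-(n)$. Hence $t_n=1$. So
$H_+=H_-=:H\in\cT_q$ and $h_\pm=\psi_\pm$. The Wronskian of the Jost solutions of $H$ is
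therefore $W$. By (\ref{eta}) its reflection coefficients are $R_\pm$, and by
(\ref{spectral}) its norming constants are $\gam_{\pm,j}$.
\end{proof}

To single out $\cB_q$ we attach a scalar sequence to every band edge. For
$E\in\partial\Sigma^+$ and the polynomial $\ell_E$ from (\ref{lagrange}), put
\be\label{fE}
f_E(2n)=f_E(2n+1)=\frac{F_+[\ell_E](n,n)+F_+[\ell_E](n+1,n+1)}{u_E(n)^2+u_E(n+1)^2}.
\ee
Let $\theta_E^+(n)$ be the series (\ref{theta}) formed with this sequence. Under
H.\ref{H} it converges for all $n$ beyond some $n_0$, as we will see. Define
$\theta^-_E(n)$ for $E\in\partial\Sigma^-$ by reflection.

\begin{theorem}\label{thmB}
Let $q\ge1$. A set $S$ is the set of scattering data of an operator $H\in\cB_q$,
necessarily unique, if and only if it satisfies H.\ref{H} and
\be\label{nonlinear}
\sum_{n\ge n_0}n^q\,\bigg|\sum_{E\in\partial\Sigma^\pm}
\frac{E^j}{\Lambda_E^\pm}\,\theta_E^\pm(n)\bigg|<\infty,\qquad 0\le j<g_\pm .
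\ee
If $q\ge1+1/r$ for an integer $r\ge1$, the series (\ref{theta}) may be replaced by its
first $r$ terms. For $q\ge2$, conditions (iv) and (\ref{nonlinear}) together may be
replaced by (\ref{classical}).
\end{theorem}

\begin{proof}
By Theorem~\ref{thmT} we may assume that $S$ belongs to some $H\in\cT_q$. We have to
decide when $V=H-H^+$ is in $\ell^1_q$.

We have $F_+[\ell_E]=\ell_E(H^+)F_+$. By (\ref{lagrange}), the sequence (\ref{fE})
therefore differs from the one in (\ref{hankel}) by an element of $\ell^1_q$. So it
satisfies (\ref{approx}) for some $v\in\ell^1_q$, and Lemma~\ref{lemdec} applies for
large $N$. Let $t_j(n)$ be the inner sum in (\ref{nonlinear}). By (\ref{decoupled}) and
(\ref{XE}),
\[
V(k)=\sum_jt_j(n)Y_j(k)+O(e(n)),\qquad t_j(n+1)-t_j(n)=O(e(n))
\]
for $k=2n+1,2n+2$. By (\ref{window}), $V\in\ell^1_q$ if and only if all $t_j$ are in
$\ell^1_q$.

The remainder of (\ref{theta}) after $r$ terms is at most
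\[
C\sig(2n)\Big(\sum_{k\ge2n}\sig(k)\Big)^r=O\big(n^{-r(q-1)}\sig(2n)\big).
\]
Since $\sig\in\ell^1_{q-1}$, it lies in $\ell^1_q$ if $r(q-1)\ge1$.

Finally, (\ref{approx}) gives $\nabla F_+(k)=\sum_Ef_E(2n)X_E(k)+O(e(n))$. By the
argument just used, (\ref{nonlinear}) with $r=1$ is equivalent to
$\nabla F_+\in\ell^1_q$. This is (\ref{classical}), and it implies (iv) because
$\ell^1_q\subseteq\cV_q$.
\end{proof}

\section{Optimality of the conditions}
\label{secOPT}

It remains to show that the nonlinear terms cannot be avoided for $q<2$, and that the
range $q\ge1$ cannot be enlarged.

\begin{theorem}\label{thmsharp}
Let $g_+\ge1$ and $1\le q<2$, with $H^\pm$ otherwise arbitrary.
\begin{enumerate}
\item[(a)] There is an $H\in\cB_q$ whose kernel $F_+$ violates (\ref{classical}).
\item[(b)] There is a set $S$ which satisfies H.\ref{H} and (\ref{classical}) but is not
the set of scattering data of any operator in $\cB_q$.
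\item[(c)] There are $H\in\cB_q$ and $\ti H\in\cT_q\setminus\cB_q$, both equal to $H^-$
near $-\infty$, whose kernels satisfy $\ti F_+(n,m)=\frac12F_+(n,m)$ for $n,m\ge0$.
\end{enumerate}
\end{theorem}

By (c), no linear condition on the tails of $F_\pm$ can be added to (i)--(iii) so as to
characterize $\cB_q$.

\begin{proof}
For a small real $V\in\cV_q$ consider the operator which, as a sequence, equals $H^++V$
for $k\ge1$ and $H^-$ for $k\le0$. In (\ref{Ftilde}) and (\ref{FF}) we can then take
$N=0$. So $F_+=F_{\Gamma^{-1}(V)}$ on $[0,\infty)^2$, while $F_-(n,m)$ vanishes for $n,m$
near $-\infty$. In view of uniqueness in $\cT_1$, it suffices to show that each of the
maps
\[
\Psi=\Gamma^{-1},\qquad\Psi=\Gamma,\qquad\Psi=\Gamma\circ\tfrac12\Gamma^{-1}
\]
sends some small real $y\in\ell^1_q$ outside $\ell^1_q$. Let $\Gamma_2$ be the quadratic
term of $\Gamma$. By Theorem~\ref{thmlocal} these maps are triangular, and in $\cV_1$
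\be\label{taylor}
\Psi(y)=c_1y+c_2\Gamma_2(y)+O(\|y\|_{(1)}^3),
\ee
with $c_2=-1$, $1$, and $-\frac14$, respectively.

We first choose a bump. The polynomials $A(z,n,n)$ and $A(z,n,n+1)$, $n\ge1$, span the
polynomials of degree at most $g+1$. Indeed, let a linear functional annihilate them.
Applying it to $\nabla A(z)=\sum z^jY_j$ shows that it annihilates $1,\dots,z^{g-1}$. By
the degrees in (A) it then also annihilates $z^g$ and $z^{g+1}$. Furthermore, the
quadratic form
\[
h\mapsto\sum_E\frac{\Lambda_E\,h(E)^2}{Q'(E)^2}
\]
is not zero on this space. Otherwise, by polarization, a nontrivial combination of
$2g+2$ point evaluations would annihilate all polynomials of degree at most $2g+2$. So
we can fix a real, finitely supported $(y^0(k))_{k\ge1}$ such that the form does not
vanish at $h(z)=\sum_{n,m}y^0(n,m)A(z,n,m)$.

Let $r\to\infty$ through integers with $r\beta\to0$ on the torus, and put
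$\xi(k)=\tau r^{-1}y^0(k-2r)$ with $\tau>0$ small. By (\ref{Fy}), $F_\xi$ has the form
(\ref{hankel}), where $f_E(k)=O(\tau/r)$ equals a constant $\phi_E$ for $k\le2r$ and
vanishes for $k>2r+C$. Since $A(z,n+r,m+r)\to A(z,n,m)$, we have
$r\phi_E/\tau\to2\Lambda_Eh(E)/Q'(E)$. Now put $X=\sum_E\phi_E^2X_E$. By (\ref{XE}), the
coefficient of $Y_0$ in $X$ satisfies, for large $r$,
\be\label{Xlarge}
\Big|\sum_E\frac{\phi_E^2}{\Lambda_E}\Big|\ge\frac{c\,\tau^2}{r^2}.
\ee

Let $r/4\le n\le r/2$ and $k=2n+1,2n+2$. Then $e(n)=O(\tau^2r^{-2})$ and
\[
\theta_E(n)=\phi_E-2(r-n)\phi_E^2+O(\tau^2r^{-2}+\tau^3r^{-1}).
\]
Also $\sum_E\phi_EX_E(k)=\nabla F_\xi(k)=\xi(k)=0$. Since $\|\xi\|_{(1)}=O(\tau)$,
(\ref{taylor}) and (\ref{pointwise}) give
$\Psi(\xi)(k)=c_2\Gamma(\xi)(k)+O(\tau^3/r)$. Hence, by (\ref{decoupled}),
\[
\Psi(\xi)(k)=-2c_2(r-n)X(k)+O(\tau^2r^{-2}+\tau^3r^{-1}).
\]
By (\ref{Xlarge}) and (\ref{window}) there are $c,\tau_0,r_0>0$ such that
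\be\label{hump}
\sum_{k\ge r/2}k^q|\Psi(\xi)(k)|\ge c\,r^q\tau^2,\qquad\tau\le\tau_0,\quad r\ge r_0 .
\ee

Take $\tau=tr^{1-q}$ with a small fixed $t>0$. The norm of $\xi$ in $\ell^1_q$ is then
$O(t)$, while the right-hand side of (\ref{hump}) is $ct^2r^{2-q}\to\infty$. Since
$\Psi$ is triangular, (\ref{hump}) also holds for $\Psi(y+\xi)$ if $y$ is small and
finitely supported and $r$ is large. So in a small closed ball of real sequences in
$\ell^1_q$, each of the sets
\[
\Big\{y:\ \sum_kk^q|\Psi(y)(k)|\le M\Big\},\qquad M=1,2,\dots,
\]
has empty interior. These sets are closed by Fatou's lemma. By Baire's theorem they do
not cover the ball.
\end{proof}

\begin{remark}\label{remq}
For $q<1$ uniqueness fails. Examples of nonuniqueness on a constant background are well
known \cite{adm,ky}. Here is one for any $H^+=H^-=H_0$.

Let $E=\max\Sigma$, so that we may take $u_E\ge c>0$. Choose $x$ with
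$x(n+1)-x(n)=(a_0(n)u_E(n)u_E(n+1))^{-1}$ and put $u=u_E(1+x^2)^{-1/2}$. Then $u$ is
comparable to $(1+|n|)^{-1}$ and $(H_0-E)u=O(|n|^{-3})$. Define $H$ by $a=a_0$ and
$Hu=Eu$. Then $b-b_0=O(n^{-2})$. The perturbation is summable, so the Jost solutions
exist away from the band edges and $S$ is defined as before.

For $\gam>0$ put $c(n)=\gam^{-1}+\sum_{j\le n}u(j)^2$. The double commutation method
\cite[Chapter~11]{tjac} gives the operator $H_\gam\ne H$ with coefficients
\begin{align*}
a_\gam(n)&=a(n)\frac{\sqrt{c(n-1)c(n+1)}}{c(n)},\\
b_\gam(n)&=b(n)+\frac{a(n)u(n)u(n+1)}{c(n)}-\frac{a(n-1)u(n-1)u(n)}{c(n-1)} .
\end{align*}
Thus $H$ and $H_\gam$ lie in $\cB_q$ for every $q<1$. The solutions are transformed by the
linear map
\[
\psi(n)\mapsto\frac{c(n)\psi(n)-(z-E)^{-1}u(n)W_n(u,\psi)}{\sqrt{c(n-1)c(n)}},
\]
which preserves the asymptotics at both ends. It therefore maps Jost solutions to Jost
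solutions, and it preserves Wronskians and linear relations. Hence $W$, $R_\pm$, and
$\rho_j$ are unchanged. So are the $\gam_{\pm,j}$, because
$\psi_\mp(\rho_j)=-\gam_{\pm,j}W'(\rho_j)\psi_\pm(\rho_j)$. The two operators thus have
the same scattering data.
\end{remark}

\end{document}
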